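\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\def\ox{\otimes}
\def\bx{\boxtimes}
\def\M{\mathbb M}
\def\cC{\mathcal C}
\def\cZ{\mathcal Z}
\def\cO{\mathcal O}
\def\one{\mathbf 1}
\def\tw{\mathsf{tw}}
\def\Hom{\mathsf{Hom}}
\def\Vect{\mathsf{Vec}}
\def\Rep{\mathsf{Rep}}
\def\Spec{\mathsf{Spec}\,}
\def\lact{\triangleright}
\def\ract{\triangleleft}
\def\pair{\langle\,,\rangle}

\begin{document}

\title{Tannaka duality for multiplier Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

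\begin{abstract}
We determine which monoidal categories are categories of full comodules over
regular multiplier Hopf algebras. Such a category may have no dualizable
objects apart from the trivial ones. We replace rigidity by the existence of a
Casimir object in the tensor square of the category. A monoidal Grothendieck
category with a fibre functor is shown to be a category of full comodules if
and only if it is simple and has a Casimir object. The multiplier Hopf algebra
is then unique. Neither condition involves the fibre functor, so every fibre
functor on a category of full comodules gives rise to a multiplier Hopf
algebra. Non-zero integrals are shown to exist precisely when the category has
a non-zero projective object. Commutative multiplier Hopf algebras are
identified with group schemes whose identity component is affine. Neutral
Tannaka duality thereby extends to these group schemes, among them all locally
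profinite groups.
\end{abstract}
\maketitle

\section*{Introduction}

Tannaka duality for Hopf algebras over a field consists of two theorems. By
the reconstruction theorem, a Hopf algebra is determined by its monoidal
category of comodules together with the forgetful functor. By the recognition
theorem, every essentially small rigid abelian monoidal category with a fibre
functor is the category of finite dimensional comodules over a Hopf algebra
with bijective antipode \cite{Ul}. In the symmetric case this is the
correspondence between neutral Tannakian categories and affine group schemes
\cite{Sa,DM}.

In this paper both theorems are proven for the {\em regular multiplier Hopf
algebras} of Van Daele \cite{VD94}. These algebras need not have a unit, and
their comultiplication takes values in a multiplier algebra. They include the
algebraic quantum groups of \cite{VD98}, and the algebras of compactly
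supported locally constant functions on locally profinite groups. Their
corepresentations were introduced by Van Daele and Zhang \cite{VDZ}. B\"ohm
\cite{Bo} developed the theory of comodules in the wider setting of the weak
multiplier bialgebras of \cite{BGL}. She proved that the {\em full} comodules
form a monoidal category $M^{(A)}$, and that its finite dimensional objects
have duals if there is an antipode. In contrast with the unital case, however,
these objects may carry no information. For the functions on
$\mathrm{SL}_2(\mathbb Q_p)$, the full comodules are the smooth
representations, and the finite dimensional ones are all trivial. So a
recognition theorem needs a substitute for rigidity.

The Tannaka type theorems known to us in this area either start from rigid
data or take the algebra as given. M\"uger, Roberts and Tuset \cite{MRT}
reconstruct algebraic quantum groups of discrete type from rigid semisimple
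categories. De Commer and Timmermann \cite{DCT} treat quantum groupoids of
compact type. Janssen and Vercruysse \cite{JV} describe the multiplier
bialgebra structures on a given algebra in terms of its module categories.
Closest to our subject is the theorem of Rollier \cite{Ro}. It constructs an
algebraic quantum group with positive integrals, together with an action on a
prescribed discrete quantum space, from a rigid $2$-category of bimodules over
that space. We make no use of such an action, of an involution, or of
integrals.

Our substitute for rigidity is suggested by the work of Gaitsgory
\cite[Appendix D]{Ga}. There rigidity of a large category $\cC$ is expressed
through the right adjoint of the functor $m:\cC\bx\cC\to\cC$ induced by the
monoidal product. We keep only the following consequence of it. A {\em Casimir
object} is an object $C$ of $\cC\bx\cC$, with a non-zero morphism
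$m(C)\to\one$, such that any object of $\cC$ can be moved from the first leg
of $C$ to the second one, compatibly with this morphism. We call $\cC$ {\em
simple} if it has no non-trivial tensor ideal closed under subquotients and
direct sums. The main result, Theorem \ref{thm:main}, states that {\em a
monoidal Grothendieck category with a fibre functor is the category of full
comodules over a regular multiplier Hopf algebra if and only if it is simple
and has a Casimir object, and that this multiplier Hopf algebra is unique.}

Section \ref{sec:prelims} contains the background on comodules and on tensor
products of categories. Casimir objects are defined in Section
\ref{sec:casimir}, where $M^{(A)}$ is shown to have one and to be simple. In
Section \ref{sec:construction} we construct a regular multiplier Hopf algebra
from a Casimir object and a fibre functor. It is found as the smallest
non-zero invariant ideal in the unital algebra of all matrix coefficients.
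Section \ref{sec:duality} contains the main theorem, and its consequence that
every fibre functor on $M^{(A)}$ is again a forgetful functor. In Section
\ref{sec:integrals} we prove that $A$ has a non-zero integral if and only if
$M^{(A)}$ has a non-zero projective object. This characterizes the comodule
categories of algebraic quantum groups. In Section \ref{sec:schemes} we
classify the commutative multiplier Hopf algebras, and deduce Tannaka duality
for group schemes with affine identity component.

In the language of \cite{Bo}, our base algebra is always the ground field and
our antipodes are bijective. Weak multiplier Hopf algebras with a larger base
algebra are not treated here.

\section{Preliminaries}\label{sec:prelims}

This section fixes the conventions and lists the known results to be used. It
ends with a concrete description of the tensor square of certain categories.

\subsection{Notation}

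We work over an arbitrary field $k$. All categories and functors are
$k$-linear, and $\Vect$ is the category of all vector spaces. An object and
its identity morphism are denoted by the same letter. We write $V^*$ for the
dual of a vector space, $\tw$ for the flip map, and $\mu$ for the
multiplication of an algebra. Superscripts, as in $\lambda^{13}$, indicate the
tensor factors on which a map acts.

\subsection{Multiplier Hopf algebra}

Let $A$ be a non-zero algebra with non-degenerate multiplication, and let
$\Delta$ be a multiplicative map from $A$ to the multiplier algebra
$\M(A\ox A)$. This pair is a {\em regular multiplier Hopf algebra} if the
formulae
\begin{align*}
T_1(a\ox b)&=\Delta(a)(1\ox b), & T_2(b\ox a)&=(b\ox 1)\Delta(a),\\
T_3(a\ox b)&=(1\ox b)\Delta(a), & T_4(b\ox a)&=\Delta(a)(b\ox 1)
\end{align*}
define bijections of $A\ox A$, and the coassociativity condition
$T_2^{12}T_1^{23}=T_1^{23}T_2^{12}$ holds. By \cite{VD94} there is then a
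non-zero multiplicative counit $\epsilon:A\to k$, characterized by
$(\epsilon\ox A)T_1=\mu$. There is also a bijective antipode $S:A\to A$, which
reverses the multiplication and the comultiplication. Every finite subset of
$A$ has a two-sided local unit \cite{DVZ}. We occasionally write
$\Delta(a)=a_1\ox a_2$, as justified in \cite{DVZ}. The results that we quote
from \cite{VD94,VD98,DVZ} are stated there for complex algebras, but their
proofs do not depend on the field.

\subsection{Full comodules}

A {\em right comodule} \cite[Definition 2.2]{Bo} is a vector space $V$ with
linear maps $\lambda,\varrho:V\ox A\to V\ox A$ such that
\begin{equation}\label{eq:comod}
(1\ox a)\lambda(v\ox b)=\varrho(v\ox a)(1\ox b)
\qquad\textrm{and}\qquad
\lambda^{12}\lambda^{13}T_1^{23}=T_1^{23}\lambda^{12}.
\end{equation}
Thus $\lambda$ determines $\varrho$, and comodule maps are the linear maps
commuting with $\lambda$. A comodule is {\em full} if it is spanned by the
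first legs of $\lambda$. Since the base algebra is $k$, it follows from
\cite[Theorem 4.5]{Bo} that fullness is equivalent to
$(V\ox\epsilon)\lambda=V\ox\epsilon$. Full comodules form a monoidal category
$M^{(A)}$, with $\lambda_{V\ox W}=\lambda_V^{13}\lambda_W^{23}$ and with unit
$k$ \cite[Theorem 5.10]{Bo}. We denote by $U$ the forgetful functor to
$\Vect$. The regular comodule is $(A,T_1,T_3)$.

For a full comodule, $\lambda$ and $\varrho$ are bijective, by \cite[Lemma
6.4]{Bo} applied to $A$ and to its opposite. Write $\underline V$ for the
space $V$ with the trivial comodule structure. By \eqref{eq:comod} and
\cite[Proposition 2.1~(4.f)]{Bo}, there are isomorphisms of comodules
\begin{equation}\label{eq:absorb}
\lambda:V\ox A\to\underline V\ox A
\qquad\textrm{and}\qquad
\varrho\,\tw:A\ox V\to\underline V\ox A .
\end{equation}
By part (4.b) of the same proposition,
\begin{equation}\label{eq:T4}
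\lambda^{12}\lambda^{13}T_4^{23}=T_4^{23}\lambda^{13}.
\end{equation}

\subsection{Monoidal Grothendieck categories}

By a {\em monoidal Grothendieck category} we mean a Grothendieck abelian
category $\cC$ with a monoidal structure $(\ox,\one)$ such that $\ox$
preserves colimits in each variable. A full subcategory is {\em closed} if it
is stable under subobjects, quotients and direct sums. It is a {\em closed
ideal} if it is moreover stable under $X\ox-$ and $-\ox X$ for all objects $X$
of $\cC$. We say that $\cC$ is {\em simple} if its only non-zero closed ideal
is $\cC$.

A {\em fibre functor} is a faithful, exact, colimit preserving, strong monoidal
functor $F:\cC\to\Vect$. Once it is fixed, we omit it from the notation. So
objects are vector spaces, morphisms are particular linear maps, and
subobjects are particular subspaces. A bijective morphism is invertible. A
linear map is a morphism as soon as its composite with a surjective morphism
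onto its domain is one. For a vector space $V$, we write $\underline V$ for
the direct sum of copies of $\one$ with underlying space $V$.

\subsection{The tensor square of a category}

We use the tensor product $\bx$ of locally presentable categories, see
\cite{Ke,BCJ,LRS}. For a Grothendieck category $\cC$, it has the following
properties. The category $\cC\bx\cC$ is a Grothendieck category, generated by
the objects $X\bx Y$. A functor from $\cC\times\cC$ to a Grothendieck category
which preserves colimits in each variable extends, uniquely up to isomorphism,
to a colimit preserving functor on $\cC\bx\cC$. Finally,
$Z\mapsto\Hom(-\bx-,Z)$ is an equivalence from $\cC\bx\cC$ to the category of
those functors $\Phi:\cC^{\mathsf{op}}\times\cC^{\mathsf{op}}\to\Vect$ which
turn colimits into limits in each variable.

\begin{lemma}\label{lem:square}
Let $\cC$ be a closed subcategory of the category of left modules over a unital
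algebra $D$. Then $\cC\bx\cC$ is equivalent to the category of those
$D\ox D$-modules which belong to $\cC$ for each of the two actions of $D$. The
object $X\bx Y$ corresponds to $X\ox Y$.
\end{lemma}

\begin{proof}
To such a module $M$ we assign the functor $\Phi_M=\Hom_{D\ox D}(-\ox-,M)$. We
construct an inverse of this assignment. The last claim then follows by the
Yoneda lemma.

Let $I$ and $J$ run over the left ideals of $D$ whose quotient lies in $\cC$.
They form a directed system. Any object $N$ of $\cC$ is the union of the
spaces $\Hom(D/I,N)=\{n\in N\mid In=0\}$. An element $d\in D$ acts on this
union by precomposition with the maps $D/I'\to D/I$, $1\mapsto d$, where
$I'd\subseteq I$.

Given $\Phi$ as above, let $M$ be the colimit of the spaces $\Phi(D/I,D/J)$.
The transition maps are injective. The rule just described, applied in either
variable, gives two commuting actions of $D$ on $M$. For fixed $J$ the functor
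$\Phi(-,D/J)$ is representable, and the representing object must be
$\bigcup_I\Phi(D/I,D/J)$. So for the first action $M$ is a directed union of
objects of $\cC$, and hence belongs to $\cC$. The same holds for the second
action.

Suppose that $z\in\Phi(D/I',D/J')$ is annihilated by $I$ under the first action
and by $J$ under the second one. Representability in the first variable gives
$z\in\Phi(D/I,D/J')$. Representability in the second one then gives
$z\in\Phi(D/I,D/J)$. Regard elements $x\in X$ and $y\in Y$ as morphisms from
cyclic modules. We have shown that the natural map
$$
\Phi(X,Y)\to\Phi_M(X,Y),\qquad z\mapsto\big(x\ox y\mapsto\Phi(x,y)z\big)
$$
is bijective for cyclic $X$ and $Y$. Every object is the cokernel of a morphism
between direct sums of cyclic ones, so the map is always bijective. Applied to
a functor of the form $\Phi_{M'}$, the construction returns $M'$.
\end{proof}

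\section{Casimir objects}\label{sec:casimir}

Here we introduce the property which replaces rigidity, and show that the
conditions of the main theorem are necessary. For a monoidal Grothendieck
category $\cC$ and an object $X$, consider the colimit preserving functors on
$\cC\bx\cC$ determined by
\begin{gather*}
m(Y\bx Z)=Y\ox Z,\\
X\lact(Y\bx Z)=(X\ox Y)\bx Z,\qquad (Y\bx Z)\ract X=Y\bx(Z\ox X).
\end{gather*}
We identify $m(X\lact C)$ with $X\ox m(C)$, and $m(C\ract X)$ with
$m(C)\ox X$.

\begin{definition}\label{def:casimir}
A {\em Casimir object} for $\cC$ is an object $C$ of $\cC\bx\cC$ together with
a non-zero morphism $e:m(C)\to\one$, such that for every object $X$ of $\cC$
there exists an isomorphism $\sigma_X:X\lact C\to C\ract X$ satisfying
\begin{equation}\label{eq:casimir}
(e\ox X)\,m(\sigma_X)=X\ox e .
\end{equation}
\end{definition}

The name refers to the identity $\sum xc'\ox c''=\sum c'\ox c''x$ for a Casimir
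element of an algebra. No naturality or coherence is required of the
isomorphisms $\sigma_X$. If $\cC$ is rigid in the sense of \cite{Ga}, then the
right adjoint of $m$ commutes with both actions. Its value on $\one$, with the
counit of the adjunction, is then a Casimir object.

In the rest of the section, $A$ is a regular multiplier Hopf algebra. Let $D$
be the tensor algebra of the vector space $A^*\ox A$. It acts on any full
comodule $V$ by
$$
(\omega\ox b)\cdot v=(V\ox\omega)\lambda(v\ox b).
$$
On the regular comodule, $\epsilon((\omega\ox b)\cdot a)=\omega(ab)$. Hence
{\em the kernel of $\epsilon$ contains no non-zero subcomodule of $A$.}

\begin{lemma}\label{lem:closed}
These actions identify $M^{(A)}$ with a closed subcategory of the category of
left $D$-modules. In particular, $M^{(A)}$ is a monoidal Grothendieck category
and $U$ is a fibre functor.
\end{lemma}

\begin{proof}
A linear map commutes with $\lambda$ if and only if it is $D$-linear. If $W$ is
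a $D$-submodule of a full comodule $V$, then $\lambda$ preserves $W\ox A$. So
does $\varrho$, by \eqref{eq:comod} and the existence of local units. The
identities \eqref{eq:comod} and $(V\ox\epsilon)\lambda=V\ox\epsilon$ pass to
$W$, to $V/W$ and to direct sums. Colimits are therefore computed on the
underlying spaces, and so they are preserved by $\ox$.
\end{proof}

By Lemma \ref{lem:square}, an object $M$ of $M^{(A)}\bx M^{(A)}$ is a vector
space with two full comodule structures $\lambda'$ and $\lambda''$ whose
$D$-actions commute. In these terms,
\begin{gather*}
m(M)=(M,\lambda'\lambda''),\\
X\lact M=(X\ox M,\ \lambda_X^{13}\lambda'^{\,23},\ \lambda''^{\,23}),\qquad
M\ract X=(M\ox X,\ \lambda'^{\,13},\ \lambda''^{\,13}\lambda_X^{23}).
\end{gather*}
Indeed, these formulae hold for $M=Y\bx Z$, and they pass to direct sums and to
cokernels.

Denote by $Q$ the vector space $A$ with the comodule structure
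$$
\lambda_Q=(S\ox A)T_1(S^{-1}\ox A):\ a\ox b\mapsto a_2\ox S^{-1}(a_1)b .
$$
Then $S:A\to Q$ is an isomorphism of comodules, and the inverse of $\lambda_Q$
is $T_4^{21}:a\ox b\mapsto a_2\ox a_1b$. We write $d*a$ for the action of $D$
on $Q$. Explicitly, $(\omega\ox b)*a=(\omega S^{-1}\ox A)T_2(S(b)\ox a)$.

\begin{proposition}\label{prop:casimir}
The triple $C=(A,T_1,\lambda_Q)$, with $e=\epsilon$, is a Casimir object for
$M^{(A)}$. One can take $\sigma_X=\tw\,\lambda_X$.
\end{proposition}

\begin{proof}
The actions $\cdot$ and $*$ commute by coassociativity, so $C$ is an object of
the tensor square. For $a,b\in A$,
$$
(\epsilon\ox A)T_1\lambda_Q(a\ox b)=a_2S^{-1}(a_1)b=\epsilon(a)b .
$$
Thus $\epsilon:m(C)\to k$ is a comodule map. The bijection $\sigma_X$ respects
the first comodule structures by \eqref{eq:absorb}. It respects the second
ones if and only if
$$
\lambda_Q^{23}\lambda_X^{13}\lambda_X^{12}=\lambda_X^{12}\lambda_Q^{23},
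\qquad\textrm{equivalently,}\qquad
\lambda_X^{13}\lambda_X^{12}T_4^{32}=T_4^{32}\lambda_X^{12}.
$$
This is \eqref{eq:T4} with the last two legs interchanged. Finally,
\eqref{eq:casimir} is the fullness of $X$.
\end{proof}

Finitely generated comodules need not be dualizable, but the following weaker
duality is available. For a finitely generated subcomodule $V$ of $A$, put
$$
V^\circ=D/\{d\in D\mid d*V=0\}.
$$

\begin{lemma}\label{lem:dual}
The following assertions hold.
\begin{itemize}
\item[{(1)}] Up to isomorphism, the modules $V^\circ$ are precisely the cyclic
subcomodules of direct sums of copies of $A$.
\item[{(2)}] The formula $v\ox d\mapsto\epsilon(d*v)$ defines a comodule map
$\mathsf{ev}_V:V\ox V^\circ\to k$, which is non-degenerate in the second
variable.
\item[{(3)}] If $V\subseteq W$ are finitely generated and
$p:W^\circ\to V^\circ$ is the canonical surjection, then $\mathsf{ev}_W$
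extends $\mathsf{ev}_V(V\ox p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $a^1,\dots,a^n$ be any elements of $A$, and $V$ the subcomodule which
they generate. The two actions commute, so $d*V=0$ if and only if $d*a^i=0$
for all $i$. Hence $V^\circ$ is the cyclic subcomodule of $Q^n\cong A^n$
generated by $(a^1,\dots,a^n)$.

(2) The map $v\ox d\mapsto d*v$ is a morphism $V\bx V^\circ\to C$. Applying $m$
and composing with $e$, we get $\mathsf{ev}_V$. For any $d$, the space $d*V$
is a subcomodule of $A$. If $\epsilon$ vanishes on it then it is zero.

(3) is clear from the formula.
\end{proof}

\begin{proposition}\label{prop:simple}
Every full comodule is a quotient of a subcomodule of a direct sum of copies of
$A$. The category $M^{(A)}$ is simple.
\end{proposition}

\begin{proof}
Choose a non-zero finitely generated subcomodule $V$ of $A$. By Lemma
\ref{lem:dual}, the map $\mathsf{ev}_V$ is surjective and $V^\circ$ embeds in
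some $A^n$. So a full comodule $X$ is a quotient of $X\ox V\ox V^\circ$, which
embeds in $X\ox V\ox A^n$. The latter is a direct sum of copies of $A$ by
\eqref{eq:absorb}. Again by \eqref{eq:absorb}, a non-zero closed ideal contains
$A$. Hence it contains every object.
\end{proof}

\section{The multiplier Hopf algebra of a fibre functor}
\label{sec:construction}

Throughout this section, $\cC$ is a monoidal Grothendieck category with a fibre
functor $F$ and a Casimir object $(C,e)$. We fix isomorphisms $\sigma_X$ as in
Definition \ref{def:casimir}. From these data we construct a regular
multiplier Hopf algebra which coacts on all objects of $\cC$. Simplicity is
not yet assumed.

Since $F$ preserves colimits, it has a right adjoint. Let $K$ be the value of
the adjoint on $k$, and let $\epsilon\in K^*$ be the counit of the adjunction.
This means that
\begin{equation}\label{eq:univ}
\begin{gathered}
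\textit{for each object $X$ and each $\xi\in X^*$, there is a unique}\\
\textit{morphism $\kappa_\xi:X\to K$ such that $\epsilon\kappa_\xi=\xi$.}
\end{gathered}
\end{equation}
The element $\kappa_\xi(x)$ plays the role of a matrix coefficient. By the
uniqueness in \eqref{eq:univ}, the morphism $\mu=\kappa_{\epsilon\ox\epsilon}$
makes $K$ an associative algebra in $\cC$, whose unit $\one\to K$ corresponds
to the identity map of $k$. The functional $\epsilon$ is multiplicative, and
\begin{equation}\label{eq:coeff}
\kappa_\xi(x)\kappa_\eta(y)=\kappa_{\xi\ox\eta}(x\ox y),\qquad
\kappa_\xi f=\kappa_{\xi f}
\end{equation}
for any morphism $f$.

Let $B$ be a subobject of $K$. We call it {\em left finite} if for each object
$X$ there is a linear endomorphism $\lambda_X$ of $X\ox B$, and {\em right
finite} if there is a linear endomorphism $\varrho_X$, such that respectively
\begin{equation}\label{eq:finite}
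(\xi\ox B)\lambda_X(x\ox b)=\kappa_\xi(x)b,\qquad
(\xi\ox B)\varrho_X(x\ox b)=b\kappa_\xi(x)
\end{equation}
for all $\xi\in X^*$, $x\in X$ and $b\in B$. These maps are unique if they
exist. By \eqref{eq:coeff} they are natural in $X$, they are identity maps for
$X=\one$, and
\begin{equation}\label{eq:mult}
\lambda_{X\ox Y}=\lambda_X^{13}\lambda_Y^{23},\qquad
\varrho_{X\ox Y}=\varrho_Y^{23}\varrho_X^{13}.
\end{equation}
Taking $X=K$ and $\xi=\epsilon$, we see that a left finite subobject is a left
ideal, and a right finite one is a right ideal.

We now bring in the Casimir object. Let $P$ and $Q$ be the images of $C$ under
the colimit preserving functors $\cC\bx\cC\to\cC$ given by
$$
Y\bx Z\mapsto Y\ox\underline Z\qquad\textrm{and}\qquad
Y\bx Z\mapsto\underline Y\ox Z .
$$
The objects $P$, $Q$ and $m(C)$ have the same underlying vector space $H$, and
$e$ is a non-zero functional on it. The linear bijection
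$X\ox H\to H\ox X$ underlying $\sigma_X$ is denoted by the same symbol. It
satisfies $(e\ox X)\sigma_X=X\ox e$. It is a morphism both as a map
$X\ox P\to P\ox\underline X$ and as a map $\underline X\ox Q\to Q\ox X$. By
\eqref{eq:univ}, the functional $e$ determines two morphisms
$$
\pi:P\to K\qquad\textrm{and}\qquad\pi':Q\to K .
$$

\begin{lemma}\label{lem:ideal}
The morphisms $\pi$ and $\pi'$ have the same image $A$. It is left and right
finite, and
\begin{equation}\label{eq:lift}
\lambda_X(X\ox\pi)=(X\ox\pi)\,\tw\,\sigma_X,\qquad
\varrho_X(X\ox\pi')=(X\ox\pi')\,\sigma_X^{-1}\,\tw .
\end{equation}
Moreover, $A$ is the smallest non-zero subobject of $K$ which is a right ideal.
In particular, it does not depend on the Casimir object.
\end{lemma}

\begin{proof}
Denote the two images by $A$ and $A'$. They are non-zero because $e\neq0$. For
$\xi\in X^*$, the maps $(\pi\ox\xi)\sigma_X:X\ox P\to K$ and
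$(\xi\ox\pi')\sigma_X^{-1}:Q\ox X\to K$ are morphisms. Their composites with
$\epsilon$ are $\xi\ox e$ and $e\ox\xi$, respectively. So \eqref{eq:univ} and
\eqref{eq:coeff} give
$$
(\pi\ox\xi)\sigma_X(x\ox h)=\kappa_\xi(x)\pi(h),\qquad
(\xi\ox\pi')\sigma_X^{-1}(h\ox x)=\pi'(h)\kappa_\xi(x).
$$
It follows that \eqref{eq:lift} defines maps $\lambda_X$ on $X\ox A$ and
$\varrho_X$ on $X\ox A'$ which satisfy \eqref{eq:finite}. Both are surjective.
Thus $A$ is left finite and $A'$ is right finite.

Let $J$ be a non-zero subobject of $K$. By \eqref{eq:univ}, it contains an
element $j$ with $\epsilon(j)=1$. For $a\in A$, write
$j\ox a=\lambda_J(\sum_ij_i\ox a_i)$ and apply $\epsilon\ox A$. The result is
$a=\sum_ij_ia_i$. Hence $A\subseteq JA$, and in the same way
$A'\subseteq A'J$. The first inclusion shows that $A\subseteq J$ whenever $J$
is a right ideal. This applies to $J=A'$. The second inclusion, for the left
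ideal $J=A$, gives $A'\subseteq A$.
\end{proof}

From now on, $\lambda_X$ and $\varrho_X$ refer to the two-sided ideal $A$.

A morphism $X\bx Y\to C$ will be called a {\em bracket}. We write
$x\ox y\mapsto[x,y]\in H$ for its underlying linear map, and we put
$\langle x,y\rangle=e[x,y]$. Every element of $H$ has the form $[x,y]$ for some
bracket. Indeed, the objects $X\bx Y$ generate $\cC\bx\cC$, so the element is
a finite sum $\sum_i[x_i,y_i]$ for brackets on objects $X_i\bx Y_i$. These
combine to a bracket on $(\bigoplus_iX_i)\bx(\bigoplus_iY_i)$ which vanishes
on the mixed summands.

For any bracket, the maps $[-,y]:X\to P$, $[x,-]:Y\to Q$ and
$\pair:X\ox Y\to\one$ are morphisms in $\cC$. The first two give
\begin{equation}\label{eq:bracket}
\kappa_{\langle-,y\rangle}(x)=\pi[x,y],\qquad
\kappa_{\langle x,-\rangle}(y)=\pi'[x,y].
\end{equation}
Naturality with respect to the third one, together with \eqref{eq:mult}, gives
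\begin{equation}\label{eq:inv}
(\pair\ox A)\lambda_X^{13}\lambda_Y^{23}=\pair\ox A=
(\pair\ox A)\varrho_Y^{23}\varrho_X^{13}.
\end{equation}

\begin{lemma}\label{lem:units}
Every $b\in A$ belongs to $Ab$ and to $bA$. In particular, the multiplication
of $A$ is non-degenerate.
\end{lemma}

\begin{proof}
Choose a bracket and elements with $\langle x,y\rangle=1$. Write
$\lambda_Y(y\ox b)=\sum_iy_i\ox b_i$ with linearly independent $y_i$. By
\eqref{eq:finite}, $b_i=\kappa_{\eta_i}(y)b$ for suitable $\eta_i\in Y^*$.
Evaluating the first equality in \eqref{eq:inv} on $x\ox y\ox b$, and using
\eqref{eq:bracket}, we find
$$
b=\sum_i\pi[x,y_i]\,b_i=\Big(\sum_i\pi[x,y_i]\,\kappa_{\eta_i}(y)\Big)b .
$$
The element in parentheses lies in the ideal $A$. The second equality in
\eqref{eq:inv} gives $b\in bA$ in the same way.
\end{proof}

The next lemma produces the map which will serve as the antipode.

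\begin{lemma}\label{lem:S}
There is a linear bijection $S:A\to A$ such that $S\pi'=\pi$. It has the
following properties.
\begin{itemize}
\item[{(1)}] The maps $\lambda_X$ and $\varrho_X$ are bijective, and
$\lambda_X^{-1}=(X\ox S)\varrho_X(X\ox S^{-1})$.
\item[{(2)}] $S(ba)=S(a)S(b)$ for all $a,b\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
For the existence of $S$, we have to show that $\pi$ and $\pi'$ have the same
kernel. Suppose that $\pi'[x,y]=0$. Replace $Y$ by the kernel of the morphism
$\pi'[x,-]$, which contains $y$. Then $\langle x,Y\rangle=0$. By
\eqref{eq:inv}, the map $(\pair\ox A)\lambda_X^{13}$ vanishes on
$x\ox\lambda_Y(Y\ox A)$. This space is all of $x\ox Y\ox A$, because
$\lambda_Y$ is surjective. Hence $\pi[x,y]b=0$ for all $b\in A$, and so
$\pi[x,y]=0$ by Lemma \ref{lem:units}.

Conversely, suppose that $\pi[x,y]=0$. Replace $X$ by the kernel of
$\pi[-,y]$, so that $\langle X,y\rangle=0$. The second equality in
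\eqref{eq:inv} and the surjectivity of $\varrho_X$ give $b\pi'[x,y]=0$ for all
$b\in A$. Hence $\pi'[x,y]=0$.

(1) By \eqref{eq:lift}, the maps $\lambda_X$ and
$(X\ox S)\varrho_X(X\ox S^{-1})$ are induced, along the surjection $X\ox\pi$,
by the mutually inverse maps $\tw\,\sigma_X$ and $\sigma_X^{-1}\tw$.

(2) Write $a=\pi'[x,y]$, so that $S(a)=\pi[x,y]$. Then
\begin{align*}
S(a)S(b)&=(\pair\ox A)\lambda_X^{13}(x\ox y\ox S(b))
=(\langle x,-\rangle\ox A)\lambda_Y^{-1}(y\ox S(b))\\
&=(\langle x,-\rangle\ox S)\varrho_Y(y\ox b)=S(ba).
\end{align*}
The outer equalities use \eqref{eq:finite} and \eqref{eq:bracket}. The second
one uses \eqref{eq:inv}, and the third one uses part (1).
\end{proof}

\begin{theorem}\label{thm:construction}
The algebra $A$ is a regular multiplier Hopf algebra with $T_1=\lambda_A$,
$T_3=\varrho_A$ and counit $\epsilon$. The assignment
$X\mapsto(X,\lambda_X,\varrho_X)$ is a strong monoidal functor
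$\widetilde F:\cC\to M^{(A)}$ such that $U\widetilde F=F$.
\end{theorem}

\begin{proof}
Put $T_1=\lambda_A$ and $T_3=\varrho_A$. They are bijective by Lemma
\ref{lem:S}. By \eqref{eq:finite} and the associativity of $K$, the map
$\lambda_X$ is right $A$-linear, $\varrho_X$ is left $A$-linear, and the two
satisfy the first identity in \eqref{eq:comod}. Therefore
$$
\Delta(a)(b\ox c)=T_1(a\ox c)(b\ox1),\qquad
(b\ox c)\Delta(a)=(b\ox1)T_3(a\ox c)
$$
define a multiplier $\Delta(a)$ of $A\ox A$. It satisfies
$\Delta(a)(1\ox c)=T_1(a\ox c)$ and $(1\ox c)\Delta(a)=T_3(a\ox c)$. Naturality
of $\lambda$ with respect to the morphism $\mu:A\ox A\to A$ reads
$T_1(\mu\ox A)=(\mu\ox A)T_1^{13}T_1^{23}$. This says that $\Delta$ is
multiplicative.

Next we compute $T_2$. Let $a=\pi'[x,y]$ and $b,c\in A$. Write
$$
\lambda_X(x\ox S(b))=\sum_ix_i\ox S(b_i),\qquad
\lambda_Y(y\ox c)=\sum_jy_j\ox c_j .
$$
For any $y'\in Y$, Lemma \ref{lem:S}~(2) and \eqref{eq:bracket} give
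$$
S(b\,\pi'[x,y'])=\pi[x,y']S(b)=\sum_i\langle x_i,y'\rangle S(b_i).
$$
By naturality, $T_1(a\ox c)=\sum_j\pi'[x,y_j]\ox c_j$. Hence
$$
(b\ox1)T_1(a\ox c)=\sum_{i,j}\langle x_i,y_j\rangle\,b_i\ox c_j
=\sum_ib_i\ox\pi'[x_i,y]\,c .
$$
Since $c$ is arbitrary, this proves
\begin{equation}\label{eq:T2}
T_2(b\ox\pi'[x,y])=(b\ox1)\Delta(a)=\sum_ib_i\ox\pi'[x_i,y]\in A\ox A .
\end{equation}
The elements $x_i$ and $b_i$ do not depend on $y$. So both
$T_2^{12}T_1^{23}$ and $T_1^{23}T_2^{12}$ send $b\ox a\ox c$ to
$\sum_{i,j}b_i\ox\pi'[x_i,y_j]\ox c_j$. This is coassociativity.

Consider the anti-automorphism $\Theta=(S\ox S)\tw$ of $A\ox A$, extended to
the multiplier algebra. By \eqref{eq:T2} and by naturality with respect to
$\pi[-,y]$,
$$
\Theta T_2(b\ox a)=\sum_i\pi[x_i,y]\ox S(b_i)=T_1(S(a)\ox S(b))
=T_1\Theta(b\ox a).
$$
So $T_2$ is bijective. The same identity can be written as
$\Theta(\Delta(a))(1\ox S(b))=\Delta(S(a))(1\ox S(b))$, whence
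$\Theta\Delta=\Delta S$. It follows that
$$
\Theta(\Delta(a)(b\ox1))=(1\ox S(b))\Delta(S(a))=T_3\Theta(b\ox a).
$$
Thus $T_4=\Theta^{-1}T_3\Theta$ is a bijection of $A\ox A$ as well, and $A$ is
a regular multiplier Hopf algebra. Its counit is $\epsilon$, because
$(\epsilon\ox A)T_1=\mu$ by \eqref{eq:finite}.

Finally, let $X$ be any object. For $\xi\in X^*$, the map
$(\xi\ox A)\lambda_X=\mu(\kappa_\xi\ox A)$ is a morphism $X\ox A\to A$.
Naturality of $\lambda$ with respect to it is the second identity in
\eqref{eq:comod}, with $\xi$ applied to the first leg. So $X$ is a comodule.
It is full because $\epsilon(\kappa_\xi(x)a)=\xi(x)\epsilon(a)$. Naturality and
\eqref{eq:mult} show that $\widetilde F$ is a strong monoidal functor.
\end{proof}

\section{Recognition and reconstruction}\label{sec:duality}

It remains to decide when the functor of Theorem \ref{thm:construction} is an
equivalence. This comes down to a condition on the monoidal unit.

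\begin{lemma}\label{lem:equiv}
In the situation of Section \ref{sec:construction}, suppose that $\one$ belongs
to the closed ideal generated by $A$. Then $\widetilde F$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\cZ$ consist of the objects $Z$ with the following property: for every
object $X$ and every subcomodule $W$ of $\widetilde F(X)$, the subspace
$W\ox Z$ is a subobject of $X\ox Z$.

The class $\cZ$ is stable under direct sums. It is stable under subobjects and
quotients, as one sees by taking intersections and images. If $Z\in\cZ$ and
$Y$ is any object, then clearly $Z\ox Y\in\cZ$. Also $Y\ox Z\in\cZ$, because
$W\ox Y$ is a subcomodule of $\widetilde F(X\ox Y)$. So $\cZ$ is a closed ideal.

By \eqref{eq:lift} and Lemma \ref{lem:S}, the map
$\lambda_X:X\ox A\to\underline X\ox A$ is an isomorphism in $\cC$. Since $W$
is itself a full comodule, $\lambda_X$ maps $W\ox A$ onto $W\ox A$. Thus
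$W\ox A$ is the inverse image of the subobject $\underline W\ox A$. This shows
that $A\in\cZ$, and hence $\one\in\cZ$. In other words, every subcomodule of
$\widetilde F(X)$ is a subobject of $X$.

In particular, the graph of a comodule map
$f:\widetilde F(X)\to\widetilde F(Y)$ is a subobject of $X\oplus Y$. Its
projection to $X$ is a bijective morphism, so $f$ is a morphism. Hence the
faithful functor $\widetilde F$ is full. Its essential image is a closed
subcategory which contains the regular comodule. By Proposition
\ref{prop:simple}, it is all of $M^{(A)}$.
\end{proof}

We can now state and prove the duality theorem.

\begin{theorem}\label{thm:main}
For a monoidal Grothendieck category $\cC$ with a fibre functor $F$, the
following assertions are equivalent.
\begin{itemize}
\item[{(a)}] There are a regular multiplier Hopf algebra $A$ and a monoidal
equivalence $\cC\to M^{(A)}$ whose composite with $U$ is monoidally isomorphic
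to $F$.
\item[{(b)}] $\cC$ has a Casimir object and it is simple.
\item[{(c)}] $\cC$ has a Casimir object, and $F$ preserves arbitrary
intersections of subobjects.
\end{itemize}
If they hold, then $A$ is unique up to isomorphism. It is the multiplier Hopf
algebra in Theorem \ref{thm:construction}.
\end{theorem}

\begin{proof}
Assertion (a) implies (b) and (c) by Lemma \ref{lem:closed}, Proposition
\ref{prop:casimir} and Proposition \ref{prop:simple}. Assertion (b) implies (a)
by Theorem \ref{thm:construction} and Lemma \ref{lem:equiv}.

(c)$\Rightarrow$(a) Choose a bracket and elements with $\langle x,y\rangle=1$.
Let $N$ be the kernel of the morphism $\pi[-,y]:X\to A$. By (c), the subspace
$$
Y_0=\bigcap_{n\in N}\ker\pi'[n,-]
$$
is a subobject of $Y$. It contains $y$ by Lemma \ref{lem:S}, and
$\langle N,Y_0\rangle=0$. So $\pair$ induces a surjective morphism
$(X/N)\ox Y_0\to\one$. Since $X/N$ embeds in $A$, Lemma \ref{lem:equiv}
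applies.

For the uniqueness, we may assume that $\cC=M^{(B)}$ for a regular multiplier
Hopf algebra $B$, and that $F$ is the forgetful functor. We must show that the
multiplier Hopf algebra $A$ in Theorem \ref{thm:construction} is isomorphic to
$B$. By Lemma \ref{lem:ideal} and \eqref{eq:finite}, $A$ does not depend on the
Casimir object. So we may use the one in Proposition \ref{prop:casimir}. Then
$P$ is the regular comodule $B$, and $\pi:B\to A$ is a surjective morphism such
that $\epsilon\pi$ is the counit of $B$. The kernel of $\pi$ is a subcomodule
on which this counit vanishes, so it is zero. The multiplication of $B$ is a
comodule map and its counit is multiplicative. So $\pi$ is multiplicative by
\eqref{eq:univ}. Finally, naturality and \eqref{eq:lift} give
$$
\lambda_A(\pi\ox\pi)=(\pi\ox A)\lambda_B(B\ox\pi)=(\pi\ox\pi)\,\tw\,\sigma_B .
$$
Here $\lambda_A$ and $\tw\,\sigma_B$ are the maps $T_1$ of $A$ and of $B$,
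respectively. Hence $\pi$ preserves the comultiplication.
\end{proof}

Condition (b) does not mention $F$. This has the following consequence.

\begin{corollary}\label{cor:fibre}
Let $A$ be a regular multiplier Hopf algebra and $F$ any fibre functor on
$M^{(A)}$. Then there is a regular multiplier Hopf algebra $B$, unique up to
isomorphism, such that $F$ lifts to a monoidal equivalence
$M^{(A)}\to M^{(B)}$.
\end{corollary}

\begin{remark}
The algebra $A$ in Theorem \ref{thm:main} is unital if and only if every object
is the union of its finite dimensional subobjects. Indeed, a unital $A$ is a
Hopf algebra, and its full comodules are the usual ones \cite[Remark 4.6]{Bo}.
Conversely, let $V$ be a non-zero finite dimensional subobject of $A$, with
dual bases $v_i$ and $\xi_i$. Choose $a\in V$ with $\epsilon(a)=1$. Then
$T_1(a\ox b)=\sum_iv_i\ox\kappa_{\xi_i}(a)b$ for all $b$. By the antipode
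axiom, $\sum_iS(v_i)\kappa_{\xi_i}(a)\in A$ is a left unit, and hence a unit by
non-degeneracy. This is the setting of the classical duality in \cite{Ul}.
\end{remark}

We do not know whether the existence of a Casimir object alone implies (a). The
next example shows that the Casimir object cannot be omitted, and that it
expresses local compactness.

\begin{example}
Let $\Gamma$ be a topological group whose open subgroups form a neighbourhood
base of the identity. Let $\cC$ be the category of its smooth representations,
with the forgetful functor. Then $\cC$ is simple. If it has a Casimir object,
then $\Gamma$ has an open subgroup all of whose open subgroups have finite
index. So there is no Casimir object for the group of all permutations of an
infinite set, with the topology of pointwise convergence.
\end{example}

\begin{proof}
Any non-zero representation $X$ has a non-zero vector fixed by an open subgroup
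$\Lambda$. Then $X\ox k[\Gamma/\Lambda]$ contains $k[\Gamma/\Lambda]$, which
maps onto $\one$. Hence $\cC$ is simple.

The algebra $K$ consists of the functions on $\Gamma$ which are right invariant
under some open subgroup, and $\kappa_\xi(x)(g)=\xi(gx)$. Suppose that there is
a Casimir object, and take a non-zero $a\in A$. It vanishes nowhere on some
coset $g\Lambda_0$ of an open subgroup. For any open subgroup $\Lambda$, apply
\eqref{eq:finite} to $X=k[\Gamma/\Lambda]$ and $x=\Lambda$. It shows that $a$
vanishes on all but finitely many left cosets of $\Lambda$. So
$\Lambda\cap\Lambda_0$ has finite index in $\Lambda_0$.
\end{proof}

\section{Integrals and projective comodules}\label{sec:integrals}

The right integrals on a regular multiplier Hopf algebra $A$ are the comodule
maps $A\to k$, see \cite[Theorem 3.6]{Bo}. If a non-zero one exists, then $A$
is called an {\em algebraic quantum group}; no positivity is meant by this
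term here. For Hopf algebras, the link between integrals and projective
comodules is classical \cite{Lin}, and it rests on finite dimensional
comodules. In the non-unital case we use the comodules $V^\circ$ of Lemma
\ref{lem:dual} instead. The notation is that of Section \ref{sec:casimir}.

\begin{theorem}\label{thm:int}
A regular multiplier Hopf algebra $A$ has a non-zero integral if and only if
$M^{(A)}$ has a non-zero projective object.
\end{theorem}

\begin{proof}
Let $X$ be a non-zero projective object. By Proposition \ref{prop:simple}, it
embeds in a direct sum of copies of $A$. It is also a retract of the direct sum
of its cyclic subcomodules. So by Lemma \ref{lem:dual}~(1) there is a non-zero
morphism $f:X\to V^\circ$, for some finitely generated $V\subseteq A$. By part
(2) of that lemma, $\beta=\mathsf{ev}_V(V\ox f):V\ox X\to k$ is non-zero. Fix
$z\in V\ox X$ with $\beta(z)\neq0$. Let $W$ be any finitely generated
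subcomodule of $A$ containing $V$. Then $f$ lifts to $W^\circ$, so by part (3)
the map $\beta$ extends to a comodule map $W\ox X\to k$.

Let $\chi:D\to k$ describe the action on the trivial comodule. For a full
comodule $Y$, denote by $N(Y)$ the span of the elements $d\cdot y-\chi(d)y$.
The comodule maps $Y\to k$ are the functionals which vanish on $N(Y)$. We have
seen that $z$ lies in none of the spaces $N(W\ox X)$. Their union is
$N(A\ox X)$. Hence there is a non-zero comodule map $A\ox X\to k$. By
\eqref{eq:absorb}, $A\ox X$ is a direct sum of copies of $A$. So $A$ has a
non-zero right integral.

Conversely, let $\psi$ be a non-zero right integral. The left integral
$\varphi=\psi S^{-1}$ is a comodule map $Q\to k$. For a full comodule $X$, and
for $x\in X$ and $a\in Q$, put
$$
a\star x=(\varphi\ox X)\sigma_X(x\ox a).
$$
By Proposition \ref{prop:casimir}, $(-)\star x:Q\to X$ is a comodule map.
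Moreover, $f(a\star x)=a\star f(x)$ for any comodule map $f$. Taking
$f=(-)\star x$, we get $(a\star q)\star x=a\star(q\star x)$. On $Q$ itself,
$a\star q=\varphi(S^{-1}(q_1)a)q_2$. Under the bijection
$a\mapsto\varphi(-\,a)$, this is the multiplication of the dual $\widehat A$.
The dual is again a regular multiplier Hopf algebra \cite[Section 4]{VD98}, so
it has local units.

We finish by the standard argument which shows that countably generated pure
ideals are projective. Choose $q_1\neq0$ in $Q$, and recursively a two-sided
$\star$-unit $q_{n+1}$ for $q_1,\dots,q_n$. Put $q_0=q_{-1}=0$. The increasing
union $L=\bigcup_nQ\star q_n$ is a subcomodule of $Q$ containing all $q_n$. Let
$p:X\to Y$ be a surjective comodule map and $f:L\to Y$ any comodule map. For
$n\geq0$, choose $x_n\in X$ with $p(x_n)=f(q_{n+1}-q_n)$, and set
$$
g(a)=\sum_{n\geq0}a\star(q_{n+2}-q_{n-1})\star x_n,\qquad a\in L .
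$$
On each $Q\star q_r$ only finitely many terms are non-zero, so $g:L\to X$ is a
comodule map. Since $(q_{n+2}-q_{n-1})\star(q_{n+1}-q_n)=q_{n+1}-q_n$, we get
$$
pg(a)=\sum_{n\geq0}f(a\star(q_{n+1}-q_n))=f(a).
$$
Thus $L$ is a non-zero projective object.
\end{proof}

Together with Theorem \ref{thm:main}, this gives the following.

\begin{corollary}
The assignment $A\mapsto(M^{(A)},U)$ is a bijection from the isomorphism
classes of algebraic quantum groups to the equivalence classes of pairs
$(\cC,F)$, where $F$ is a fibre functor on a simple monoidal Grothendieck
category $\cC$ having a Casimir object and a non-zero projective object.
\end{corollary}

In particular, if $A$ in Corollary \ref{cor:fibre} is an algebraic quantum
group, then so is $B$. This should be compared with De Commer's construction
\cite{DC} of an algebraic quantum group from a Galois object over a given one.

\section{Commutative multiplier Hopf algebras and group schemes}
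\label{sec:schemes}

Landstad and Van Daele \cite{LVD} determined the multiplier Hopf $*$-algebras
of continuous functions vanishing at infinity on a locally compact group. In
this section we determine all commutative multiplier Hopf algebras, and then
translate Theorem \ref{thm:main} into geometric terms. Commutative multiplier
Hopf algebras are automatically regular.

Let $G$ be a group scheme over $k$, subject to no finiteness condition. We use
the following facts from \cite[Tag 047J]{St}. The scheme $G$ is separated. Its
identity component $G^0$ is a quasi-compact, geometrically connected, closed
subgroup scheme, and the immersion $G^0\to G$ is flat.

\begin{lemma}\label{lem:clopen}
If $G^0$ is affine, then every quasi-compact open subset of $G$ is contained in
an affine subscheme which is both open and closed.
\end{lemma}

\begin{proof}
For a quasi-compact open subset $\Omega$, let $\Omega G^0$ be the image of
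$\Omega\times G^0$ under the multiplication. It is quasi-compact and contains
$\Omega$. It is open, since the multiplication $G\times G^0\to G$ is isomorphic
to the projection, and projections of products over a field are open. We show
that $\Omega G^0$ is closed and affine.

Both properties can be checked after a field extension. So we may assume that
$k$ is algebraically closed and uncountable, and that $G$ is covered by spectra
of algebras whose dimension as a vector space is less than the cardinality of
$k$. Then every non-empty locally closed subset has a rational point.
Consequently, the connected components of $G$ are the translates $gG^0$ with
$g\in G(k)$, and $\Omega G^0$ is the union of those which meet $\Omega$. Thus
$\Omega G^0$ is stable under specialization. Being a quasi-compact open subset
of a separated scheme, it is therefore closed.

As $\Omega$ runs over the quasi-compact open neighbourhoods of the identity,
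the sets $\Omega G^0$ have intersection $G^0$. Their limit is a flat closed
subscheme of $G$. Such a subscheme is determined by its set of points, so the
limit is the affine scheme $G^0$. If a cofiltered limit of quasi-compact
separated schemes with affine transition maps is affine, then so is one of the
terms \cite[Proposition C.6]{TT}. Hence some $\Omega_0G^0$ containing the
identity is affine. Its translates by rational points cover $G$. So any
$\Omega G^0$ is a finite disjoint union of open and closed subschemes of such
translates, and hence it is affine.
\end{proof}

For $G$ as in Lemma \ref{lem:clopen}, the affine open and closed subschemes
form a directed cover. Let $\cO_c(G)$ be the algebra of those regular functions
which vanish outside one of them. A {\em representation} of $G$ is a vector
space $V$ with an $\cO_G$-linear endomorphism $r$ of $V\ox\cO_G$ such that
$r(gh)=r(g)r(h)$ on $G\times G$, and $r(1)$ is the identity map.
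Representations form a symmetric monoidal category $\Rep(G)$.

\begin{theorem}\label{thm:schemes}
The assignment $G\mapsto\cO_c(G)$ is a bijection from the isomorphism classes
of group schemes over $k$ with affine identity component to the isomorphism
classes of commutative multiplier Hopf algebras. Moreover,
$\Rep(G)=M^{(\cO_c(G))}$ as monoidal categories over $\Vect$.
\end{theorem}

\begin{proof}
Let $G^0$ be affine and put $A=\cO_c(G)$. By Lemma \ref{lem:clopen}, $A$ has
idempotent local units, $A\ox A=\cO_c(G\times G)$, and
$\M(A\ox A)=\cO(G\times G)$. Let $\Delta$ be the pullback along the
multiplication. Then $T_1=T_3$ and $T_2=T_4$ are the pullbacks along the
automorphisms $(g,h)\mapsto(gh,h)$ and $(g,h)\mapsto(g,gh)$ of $G\times G$.
So $A$ is a multiplier Hopf algebra. The $\cO_G$-linear endomorphisms $r$ of
$V\ox\cO_G$ are the same as the $A$-linear endomorphisms $\lambda=\varrho$ of
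$V\ox A$. The second identity in \eqref{eq:comod} becomes $r(g)r(h)=r(gh)$, and
fullness becomes the condition on $r(1)$. This proves the last claim.

Conversely, let $A$ be a commutative multiplier Hopf algebra, and let
$\widetilde A=k\oplus A$ be obtained by adjoining a unit. The ideal $A$ is a
closed point $\infty$ of $\Spec\widetilde A$. Let $G$ be its open complement.
For a commutative unital algebra $R$, the set $G(R)$ consists of the algebra
maps $g:A\to R$ with $g(A)R=R$. Since $A$ has local units, this condition means
that $g(u)=1$ for some $u\in A$. Such a map extends to $\M(A)$ by
$z\mapsto g(zu)$.

For $g,h\in G(R)$, the same applies to $\mu(g\ox h):A\ox A\to R$. We define
$gh$ as the composite of its extension with $\Delta$. Then
$$
\mu(g\ox h)T_1(a\ox b)=(gh)(a)h(b),\qquad
\mu(g\ox h)T_2(b\ox a)=g(b)(gh)(a).
$$
Since $T_1$ is surjective, $gh$ lies in $G(R)$. By coassociativity and by the
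counit and antipode axioms, $G(R)$ is a group with unit $\epsilon$ and inverse
$g\mapsto gS$. Thus $G$ is a group scheme.

For $u\in A$, the affine scheme $Z_u=\Spec\widetilde A/(1-u)$ is closed in
$\Spec\widetilde A$ and is contained in $G$. Any quasi-compact subscheme of $G$
lies in a finite union of principal open sets $\{a_i\neq0\}$ with $a_i\in A$.
If $u$ is a local unit for the $a_i$, then $u=1$ on this union. So the
subscheme is a subscheme of $Z_u$. In particular, $G^0$ is a closed subscheme
of some $Z_u$, and hence it is affine.

We show that restriction to $G$ is an isomorphism $A\to\cO_c(G)$. If $ua=a$,
then $a$ vanishes on the complement of $Z_u$, which is a neighbourhood of
$\infty$. So restriction is injective, and by Lemma \ref{lem:clopen} it takes
values in $\cO_c(G)$. An affine open and closed subscheme of $G$ lies in some
$Z_u$, so it is closed in $\Spec\widetilde A$. A function on it therefore
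extends by zero to an element of $\widetilde A$ which vanishes at $\infty$.
This proves surjectivity. The comultiplications agree by construction.

Finally, suppose that $A=\cO_c(G')$. Then $G$ is the union of the principal
open sets of the idempotents of $A$, and these are the affine open and closed
subschemes of $G'$. Hence $G=G'$, with the same group law.
\end{proof}

\begin{theorem}\label{thm:symmetric}
Let $\cC$ be a symmetric monoidal Grothendieck category with a symmetric fibre
functor $F$. The following assertions are equivalent.
\begin{itemize}
\item[{(a)}] $F$ lifts to a symmetric monoidal equivalence $\cC\to\Rep(G)$, for
a group scheme $G$ with affine identity component.
\item[{(b)}] $\cC$ has a Casimir object and it is simple.
\end{itemize}
The group scheme in {\rm(a)} is unique up to isomorphism.
\end{theorem}

\begin{proof}
Since $F$ is symmetric, the flip map of $K\ox K$ is a morphism. The morphisms
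$\mu$ and $\mu\,\tw$ have the same composite with $\epsilon$. So $K$, and
hence its ideal $A$, is commutative by \eqref{eq:univ}. Now apply Theorem
\ref{thm:main} and Theorem \ref{thm:schemes}. The equivalence respects the
symmetries because both are given by the flip map of vector spaces.
\end{proof}

\begin{example}
For a locally profinite group $\Gamma$, the compactly supported locally constant
functions $\Gamma\to k$ form a commutative multiplier Hopf algebra. The
associated group scheme has underlying space $\Gamma$ and trivial identity
component. Its representations are the smooth representations of $\Gamma$. So
Theorem \ref{thm:symmetric} covers, besides the affine group schemes of
\cite{Sa,DM}, all discrete groups and all $p$-adic groups.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bo} G. B\"ohm, {\em Comodules over weak multiplier bialgebras},
Internat. J. Math. 25 (2014), 1450037.

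\bibitem{BGL} G. B\"ohm, J. G\'omez-Torrecillas and E. L\'opez-Centella,
{\em Weak multiplier bialgebras}, Trans. Amer. Math. Soc. 367 (2015),
8681--8721.

\bibitem{BCJ} M. Brandenburg, A. Chirvasitu and T. Johnson-Freyd,
{\em Reflexivity and dualizability in categorified linear algebra}, Theory
Appl. Categ. 30 (2015), 808--835.

\bibitem{DC} K. De Commer, {\em Galois objects for algebraic quantum groups},
J. Algebra 321 (2009), 1746--1785.

\bibitem{DCT} K. De Commer and T. Timmermann, {\em Partial compact quantum
groups}, J. Algebra 438 (2015), 283--324.

\bibitem{DM} P. Deligne and J. S. Milne, {\em Tannakian categories}, in:
Lecture Notes in Math. 900, Springer, 1982, 101--228.

\bibitem{DVZ} B. Drabant, A. Van Daele and Y. Zhang, {\em Actions of multiplier
Hopf algebras}, Comm. Algebra 27 (1999), 4117--4172.

\bibitem{Ga} D. Gaitsgory, {\em Sheaves of categories and the notion of
1-affineness}, in: Contemp. Math. 643, Amer. Math. Soc., 2015, 127--225.

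\bibitem{JV} K. Janssen and J. Vercruysse, {\em Multiplier bi- and Hopf
algebras}, J. Algebra Appl. 9 (2010), 275--303.

\bibitem{Ke} G. M. Kelly, {\em Basic concepts of enriched category theory},
London Math. Soc. Lecture Note Ser. 64, Cambridge Univ. Press, 1982.

\bibitem{LVD} M. B. Landstad and A. Van Daele, {\em Groups with compact open
subgroups and multiplier Hopf $*$-algebras}, Expo. Math. 26 (2008), 197--217.

\bibitem{Lin} B. I-P. Lin, {\em Semiperfect coalgebras}, J. Algebra 49 (1977),
357--373.

\bibitem{LRS} W. Lowen, J. Ramos Gonz\'alez and B. Shoikhet, {\em On the tensor
product of linear sites and Grothendieck categories}, Int. Math. Res. Not.
(2018), 6698--6736.

\bibitem{MRT} M. M\"uger, J. E. Roberts and L. Tuset, {\em Representations of
algebraic quantum groups and reconstruction theorems for tensor categories},
Algebr. Represent. Theory 7 (2004), 517--573.

\bibitem{Ro} L. Rollier, {\em Equivariant Tannaka--Krein reconstruction and
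quantum automorphism groups of discrete structures}, arXiv:2405.03364.

\bibitem{Sa} N. Saavedra Rivano, {\em Cat\'egories tannakiennes}, Lecture Notes
in Math. 265, Springer, 1972.

\bibitem{St} The Stacks Project Authors, {\em The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem{TT} R. W. Thomason and T. Trobaugh, {\em Higher algebraic $K$-theory
of schemes and of derived categories}, in: The Grothendieck Festschrift III,
Birkh\"auser, 1990, 247--435.

\bibitem{Ul} K.-H. Ulbrich, {\em On Hopf algebras and rigid monoidal
categories}, Israel J. Math. 72 (1990), 252--256.

\bibitem{VD94} A. Van Daele, {\em Multiplier Hopf algebras}, Trans. Amer. Math.
Soc. 342 (1994), 917--932.

\bibitem{VD98} A. Van Daele, {\em An algebraic framework for group duality},
Adv. Math. 140 (1998), 323--366.

\bibitem{VDZ} A. Van Daele and Y. Zhang, {\em Corepresentation theory of
multiplier Hopf algebras I}, Internat. J. Math. 10 (1999), 503--539.

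\end{thebibliography}

\end{document}
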